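\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathrm{Re\,}}
\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}

\begin{document}

\title[Compact linear combinations of composition operators]
{Compact linear combinations of composition operators on the Hardy space of Dirichlet series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayart, Wang and Yao proved that non-compact composition operators on the Hardy space of Dirichlet series, induced by distinct polynomial symbols of degree at most 2, are linearly independent modulo the compact operators. We give a short proof which does not require knowing which of these operators are compact. It also covers linear symbols with zero characteristic. An example shows that the corresponding statement for linear symbols with positive characteristic is false.
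\end{abstract}
\maketitle

\section{Introduction}

A linear combination of composition operators $C_\varphi f=f\circ\varphi$ can be compact although none of its terms is. On the disc, Kriete and Moorhouse \cite{km} related such cancellations to the derivatives of the symbols at the points where they touch the boundary. For linear fractional maps of the ball, Choe, Koo, Wang and Yang \cite{ckwy} showed that no cancellation occurs.

We are concerned with this question on the space of Hedenmalm, Lindqvist and Seip \cite{hls},
\[
\HH=\Big\{f(s)=\sum_{n\geq1}a_nn^{-s}:\ \|f\|^2=\sum_{n\geq 1}|a_n|^2<\infty\Big\}.
\]
Its elements are analytic in $\CC_{1/2}$, where $\CC_\theta=\{s:\A s>\theta\}$. By \cite{gh,qs}, the symbols of the bounded composition operators on $\HH$ form the following class.

\medskip
\noindent\textbf{Definition.} A map $\varphi(s)=cs+\psi(s)$ is in the \textbf{Gordon--Hedenmalm class} $\mathcal G$ if its \textbf{characteristic} $c$ is a non-negative integer, $\psi$ is a Dirichlet series converging uniformly in every $\CC_\veps$, $\veps>0$, and
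\begin{itemize}
\item[(a)] $\A\psi>1/2$ on $\CC_0$ when $c=0$;
\item[(b)] $\A\psi\geq0$ on $\CC_0$ when $c\geq1$.
\end{itemize}
\medskip

We say that $\varphi\in\mathcal G$ is a \textbf{polynomial symbol} if $\psi(s)=\sum b_nn^{-s}$ is a finite sum. It has \textbf{degree at most $2$} if every $n$ with $b_n\neq0$ has at most two prime factors, counted with multiplicity. It is \textbf{linear} if the integers $n\geq2$ with $b_n\neq0$ are multiplicatively independent.

Even for one operator, compactness on $\HH$ is delicate. Polynomial symbols were studied by Bayart and Brevig \cite{bb}. For general symbols with zero characteristic, Brevig and Perfekt \cite{bp} characterized compactness by a counting function, and Andersson \cite{an} computed the essential norm. For linear combinations, Bayart, Wang and Yao \cite[Theorem 4.5]{bwy} obtained the following result: \emph{if $\varphi_1,\dots,\varphi_N$ are distinct polynomial symbols of degree at most $2$ and $\lambda_1,\dots,\lambda_N\neq0$, then $\sum_j\lambda_jC_{\varphi_j}$ is compact exactly when every $C_{\varphi_j}$ is compact.} Our purpose is to give a short proof of it (Theorem \ref{thm:main}).

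The proof in \cite{bwy} is the only earlier one that we know. In zero characteristic it starts from the list of the symbols of degree at most $2$ which induce non-compact operators. This list comes from the main theorem of \cite{bb}, which rests on Carleson measure estimates, the parametrized Morse lemma and a long case analysis. The proof then expands Gram matrices of reproducing kernels, sorts the symbols into several classes, and applies a uniqueness result from \cite{ckwy}. One case is left to a separate theorem on linear symbols.

Two observations remove all these steps. First, we apply the operator to a kernel depending on a parameter $u$ and evaluate the result at a single point. The limit is a rational function of $u$ which must vanish identically, and the coefficient that we want is read off at a pole. Second, in zero characteristic, non-compactness forces the Bohr lift of the symbol to take one and the same boundary value on a family of circles of positive measure. On a generic such circle the problem has only one variable, so no list of symbols is needed. From the theory of $\HH$ we use only the boundedness of $C_\varphi$ for $\varphi\in\mathcal G$ and the embedding inequality \eqref{eq:embedding}.

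Several ingredients are borrowed. Detecting second order data along tangential curves is an idea of \cite{km}. Our curves in the polydisc, and the use of a spare prime to detect the characteristic, come from \cite{bwy}. Kernels involving finitely many primes were used in \cite{ba}. Lemma \ref{lem:slices} adapts Sarason's compactness criterion \cite{sa} and combines it with integration over slices, as in the study of Clark measures by Aleksandrov and Doubtsov \cite{ad,do}.

In Section \ref{sec:linear}, which is not needed for the main theorem, we consider the two companion statements of \cite{bwy} on linear symbols. The one for zero characteristic \cite[Theorem 4.8]{bwy} follows quickly from our argument. The one for positive characteristic \cite[Theorem 4.6]{bwy} is false as stated, and we give a counterexample with four symbols. All references to \cite{bwy} are to its arXiv version. Its results on connected components are not discussed here.

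\medskip
We write $X\lesssim Y$ when $X\leq CY$ for a constant $C$ independent of the quantities being varied. Limits may be taken in $\CC\cup\{\infty\}$, with the convention $1/\infty=0$.

\section{Preliminaries}

\subsection{Bohr lifts}
Let $p_1=2,p_2=3,\dots$ be the primes and let $m$ be the normalized Haar measure on $\TT^d$. If $F$ is holomorphic near $\overline{\DD}^d$, then $f(s)=F(p_1^{-s},\dots,p_d^{-s})$ belongs to $\HH$, and we call $F=\BB f$ its Bohr lift. Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:point}
\|f\|=\|F\|_{L^2(\TT^d)},\qquad
|F(z)|\leq\|F\|_{L^2(\TT^d)}\prod_{l=1}^d(1-|z_l|^2)^{-1/2}\quad(z\in\DD^d).
\end{equation}

Let $\varphi=cs+\psi$ be a polynomial symbol. For large $d$, the lift $\Psi=\BB\psi$ is a polynomial on $\CC^d$, of degree at most $2$ if $\varphi$ is. By Kronecker's theorem and the minimum principle, $\A\Psi\geq0$ on $\overline\DD^d$. If $c=0$, then likewise $\A\Psi\geq1/2$ on $\overline\DD^d$, with strict inequality in $\DD^d$.

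The \textbf{slice} of $F$ through $z\in\TT^d$ is the function of one variable $w\mapsto F(wz)$. By the invariance of $m$, every measurable $G\geq0$ satisfies
\begin{equation}\label{eq:slice}
\int_{\TT^d}G\,dm=\int_{\TT^d}\int_\TT G(wz)\,\frac{|dw|}{2\pi}\,dm(z).
\end{equation}
Recall also that the zero set of a non-zero trigonometric polynomial is $m$-null.

\subsection{Two facts about $\HH$}
A bounded family $(f_t)$ in $\HH$ whose Dirichlet coefficients tend to $0$ as $t\to0^+$ is weakly null. Hence $\|Tf_t\|\to0$ for every compact operator $T$.

The embedding inequality \cite[Theorem 4.11]{hls} (see also \cite{br}) states that, for all Dirichlet polynomials $f$,
\begin{equation}\label{eq:embedding}
\int_\RR|f(\tfrac12+it)|^2\,\frac{dt}{1+t^2}\lesssim\|f\|^2.
\end{equation}

\section{Compact linear combinations of polynomial symbols}

In this section $\varphi_j=c_js+\psi_j$, $1\leq j\leq N$, are polynomial symbols, $\Psi_j=\BB\psi_j$ are their lifts to a common $\CC^d$, and
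\[T=\sum_{j=1}^N\lambda_jC_{\varphi_j}.\]
The degrees are arbitrary until Section \ref{sec:main}. We say that a holomorphic function \textbf{vanishes to order $3$} at a point if all its derivatives of order $0$, $1$ and $2$ are zero there.

\subsection{The case of positive characteristic}
The next statement is a version of \cite[Theorem 4.4]{bwy}, with a different proof.

\begin{theorem}\label{thm:positive}
Suppose that $T$ is compact, that $c_1\geq1$ and that $\A\Psi_1(\xi)=0$ for some $\xi\in\TT^d$. Let $J$ be the set of $j$ such that $c_j=c_1$ and $\Psi_j-\Psi_1$ vanishes to order $3$ at $\xi$. Then $\sum_{j\in J}\lambda_j=0$.
\end{theorem}

\begin{proof}
Adding a variable, we may assume that $d\geq2$ and that no $\Psi_j$ depends on $z_d$. The Bohr lift of $p_l^{-\varphi_j}$ is $\Phi_{j,l}(z)=z_l^{c_j}p_l^{-\Psi_j(z)}$, which has modulus at most $1$ on $\overline\DD^d$. Near $\xi$, put
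\[R_{j,l}=1-\frac{\Phi_{j,l}}{\Phi_{1,l}}=1-z_l^{c_j-c_1}p_l^{\Psi_1-\Psi_j}.\]
If $j\in J$, then $R_{j,1},\dots,R_{j,d}$ vanish to order $3$ at $\xi$. The converse also holds. Indeed, $\partial R_{j,d}/\partial z_d(\xi)=0$ gives $c_j=c_1$. Then $D=\Psi_1-\Psi_j$ satisfies $2^{D(\xi)}=3^{D(\xi)}=1$, so $D(\xi)=0$, and $D=\log(1-R_{j,1})/\log2$ near $\xi$.

For $\beta\in\RR^d$ and small $t>0$, let $z(t)=(\xi_le^{i\beta_lt-t^2})_{1\leq l\leq d}\in\DD^d$. If $H$ is the first non-zero homogeneous term, of degree $k$, in the Taylor series of $\theta\mapsto R_{j,l}(\xi_1e^{i\theta_1},\dots,\xi_de^{i\theta_d})$, then $R_{j,l}(z(t))=H(\beta)t^k+O(t^{k+1})$. Fix $\beta$ at which none of these finitely many polynomials $H$ is zero. Then the limits
\[\mu_{j,l}=\lim_{t\to0^+}t^{-2}R_{j,l}(z(t))\in\CC\cup\{\infty\}\]
exist, and $j\in J$ if and only if $\mu_{j,1}=\dots=\mu_{j,d}=0$.

The smooth function $t\mapsto\A\Psi_1(z(t))$ is non-negative on $\RR$ and zero at $0$, so it is $O(t^2)$. Thus $|\Phi_{1,l}(z(t))|=1+O(t^2)$. For a fixed, sufficiently large $u>0$, set
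\[
v_l(t)=\frac1{(1+ut^2)\,\Phi_{1,l}(z(t))},\qquad
f_t(s)=\prod_{l=1}^d\frac{t}{1-v_l(t)p_l^{-s}}.
\]
For small $t$ we have $1-|v_l(t)|^2\geq t^2$. So $\|f_t\|\leq1$, the coefficients of $f_t$ are at most $t^d$ in modulus, and $\|Tf_t\|\to0$. By \eqref{eq:point},
\[
t^d\,\BB(Tf_t)(z(t))
=\sum_{j=1}^N\lambda_j\prod_{l=1}^d\frac{t^2}{1-v_l(t)\Phi_{j,l}(z(t))}
=\sum_{j=1}^N\lambda_j\prod_{l=1}^d\frac{1+ut^2}{u+t^{-2}R_{j,l}(z(t))}
\]
tends to $0$. Therefore
\[\sum_{j=1}^N\lambda_j\prod_{l=1}^d\frac1{u+\mu_{j,l}}=0\]
for all large $u$, hence identically as a rational function of $u$. Multiplying by $u^d$ and letting $u\to0$ leaves $\sum_{j\in J}\lambda_j=0$.
\end{proof}

\subsection{The case of zero characteristic}
Let $L$ be the line $\A s=1/2$. For a polynomial symbol with zero characteristic and Bohr lift $\Psi$, and for $a\in L$, consider the compact set
\[E_a(\Psi)=\{z\in\TT^d:\ \Psi(wz)=a\text{ for some }w\in\TT\}.\]

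\begin{lemma}\label{lem:slices}
Let $\varphi$ be a polynomial symbol with zero characteristic and Bohr lift $\Psi$. If $m(E_a(\Psi))=0$ for every $a\in L$, then $C_\varphi$ is compact.
\end{lemma}

\begin{proof}
Let $P_a(s)=\frac1\pi\A\frac1{s-a}$ be the Poisson kernel of $\CC_{1/2}$. For $z\notin E_a(\Psi)$, the function $w\mapsto P_a(\Psi(wz))$ is harmonic near $\overline\DD$. The mean value property and \eqref{eq:slice} therefore give
\[\int_{\TT^d}P_a\circ\Psi\,dm=P_a(\Psi(0))\qquad(a\in L).\]
The sets $X_n=\{z\in\TT^d:\A\Psi(z)>\frac12+\frac1n\}$ increase to a set of full measure, because $\A\Psi-\frac12$ is a non-negative trigonometric polynomial with positive mean. The functions
\[
h_n(a)=\int_{X_n}\frac{P_a\circ\Psi}{P_a(\Psi(0))}\,dm,\qquad
h_n(\infty)=\int_{X_n}\frac{\A\Psi-\frac12}{\A\Psi(0)-\frac12}\,dm
\]
are continuous on the compact space $L\cup\{\infty\}$ and increase to $1$ at every point. By Dini's theorem, $\veps_n=\sup(1-h_n)\to0$.

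A Dirichlet polynomial $f$ satisfies $|f(s)|^2\leq\int_L|f(a)|^2P_a(s)\,|da|$ in $\CC_{1/2}$. By Fubini's theorem and \eqref{eq:embedding},
\[
\int_{\TT^d\setminus X_n}|f\circ\Psi|^2\,dm\leq\veps_n\int_L|f(a)|^2P_a(\Psi(0))\,|da|\lesssim\veps_n\|f\|^2.
\]
The operator $f\mapsto\mathbf 1_{X_n}\,f\circ\Psi$ from $\HH$ to $L^2(\TT^d)$ is Hilbert--Schmidt, since $\sum_k|k^{-\Psi}|^2\leq\zeta(1+2/n)$ on $X_n$. So $f\mapsto f\circ\Psi$ is a norm limit of compact operators. As $\|C_\varphi f\|=\|f\circ\Psi\|_{L^2(\TT^d)}$, the lemma follows.
\end{proof}

Once the value $a$ is fixed, the same test functions serve for all the slices.

\begin{theorem}\label{thm:zero}
Suppose that $T$ is compact and that $c_1=\dots=c_N=0$. Let $a\in L$. For almost every $z\in\TT^d$, the following holds. If $\xi\in\TT z$ satisfies $\Psi_1(\xi)=a$, and $J$ is the set of $j$ such that $w\mapsto(\Psi_j-\Psi_1)(w\xi)$ vanishes to order $3$ at $w=1$, then $\sum_{j\in J}\lambda_j=0$.
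\end{theorem}

\begin{proof}
For $u\in\{1,\dots,N\}$ and $t>0$, let
\[f_{t,u}(s)=t\,\zeta(1+s-a-it+ut^2),\qquad G_{t,u}=\BB(Tf_{t,u})=\sum_{j=1}^N\lambda_j\,f_{t,u}\circ\Psi_j.\]
As $t\to0^+$, the coefficients of $f_{t,u}$ tend to $0$ and $\|f_{t,u}\|^2=t^2\zeta(1+2ut^2)$ stays bounded. Hence $G_{t,u}\to0$ in $L^2(\TT^d)$. By \eqref{eq:slice}, there is a sequence $t_k\to0^+$ such that, for almost every $z$,
\begin{equation}\label{eq:ae}
\int_\TT|G_{t_k,u}(wz)|^2\,|dw|\longrightarrow0\qquad(u=1,\dots,N).
\end{equation}
Fix such a $z$, and let $\xi$ be as in the statement. Then \eqref{eq:ae} also holds with $\xi$ in place of $z$.

Put $g_j(w)=\Psi_j(w\xi)$ and $\kappa=g_1'(1)$. The number $\kappa$ is real, because $\A g_1(e^{i\theta})$ is minimal at $\theta=0$. It is non-zero, because Harnack's inequality gives $1-r\lesssim\A g_1(r)-\frac12$ for $0<r<1$. The points $w(t)=e^{it/\kappa-t^2}\in\DD$ satisfy $g_1(w(t))=a+it+O(t^2)$. By analyticity in $t$, the limits
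\[\mu_j=\lim_{t\to0^+}t^{-2}\big(g_j(w(t))-a-it\big)\in\overline{\CC_0}\cup\{\infty\}\]
exist. Moreover $\mu_1$ is finite, and $\mu_j=\mu_1$ if and only if $j\in J$. Since $\zeta(1+s)-1/s$ is entire,
\[\lim_{t\to0^+}t\,G_{t,u}(w(t)\xi)=\sum_{j=1}^N\frac{\lambda_j}{u+\mu_j}.\]
By \eqref{eq:ae} and the one-variable case of \eqref{eq:point}, this limit is $0$ for $u=1,\dots,N$. The right-hand side is a rational function of $u$ whose numerator has degree less than $N$, so it vanishes identically. Its residue at $-\mu_1$ is $\sum_{j\in J}\lambda_j$.
\end{proof}

\subsection{Symbols of degree at most 2}\label{sec:main}

\begin{theorem}[Bayart, Wang and Yao]\label{thm:main}
Let $\varphi_1,\dots,\varphi_N\in\mathcal G$ be distinct polynomial symbols of degree at most $2$, and let $\lambda_1,\dots,\lambda_N\in\CC\setminus\{0\}$. The operator $T=\sum_j\lambda_jC_{\varphi_j}$ is compact on $\HH$ if and only if all the $C_{\varphi_j}$ are compact.
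\end{theorem}

\begin{proof}
One implication is obvious. Suppose that $T$ is compact and that some term is not. After discarding the compact terms, we may assume that no $C_{\varphi_j}$ is compact. We shall reach the contradiction $\lambda_1=0$, using that a polynomial of degree at most $2$ which vanishes to order $3$ at a point is zero.

Suppose first that some characteristic, say $c_1$, is positive. If $\A\Psi_1>\veps>0$ on $\TT^d$, then $\varphi_1-\veps\in\mathcal G$, and $C_{\varphi_1}=C_{\varphi_1-\veps}C_{s+\veps}$ is compact because $C_{s+\veps}$ is diagonal with entries $n^{-\veps}$. Hence $\A\Psi_1$ has a zero $\xi\in\TT^d$. Theorem \ref{thm:positive} applies with $J=\{1\}$ and gives $\lambda_1=0$.

Suppose now that all the characteristics are zero. By Lemma \ref{lem:slices}, there is $a\in L$ with $m(E_a(\Psi_1))>0$. Avoiding finitely many null sets, choose $z\in E_a(\Psi_1)$ such that the conclusion of Theorem \ref{thm:zero} holds and
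\begin{equation}\label{eq:generic}
\Psi_j(z)\neq\Psi_1(z)\qquad(j\neq1).
\end{equation}
Take $\xi\in\TT z$ with $\Psi_1(\xi)=a$. For $j\neq1$, the slice $w\mapsto(\Psi_j-\Psi_1)(w\xi)$ is a non-zero polynomial of degree at most $2$. Again $J=\{1\}$, and $\lambda_1=0$.
\end{proof}

\section{Linear combinations of linear symbols}\label{sec:linear}

\subsection{The case of zero characteristic}
The same proof yields \cite[Theorem 4.8]{bwy}.

\begin{theorem}\label{thm:linear}
Theorem \ref{thm:main} also holds for distinct linear symbols with zero characteristic, whatever their degrees.
\end{theorem}

\begin{proof}
The lift of such a symbol is $\Psi=b_0+\sum_{k=1}^rb_kz^{\alpha_k}$, where $b_1,\dots,b_r\neq0$ and the multi-indices $\alpha_k$ are linearly independent. The map $z\mapsto(z^{\alpha_k})_k$ sends $\TT^d$ onto $\TT^r$. So a point $\xi\in\TT^d$ with $\Psi(\xi)\in L$, which minimizes $\A\Psi$, must satisfy $b_k\xi^{\alpha_k}=-|b_k|$ for $1\leq k\leq r$. If $r\geq2$, the non-constant monomial $z^{|\alpha_2|\alpha_1-|\alpha_1|\alpha_2}$ is therefore constant on $E_a(\Psi)$, and this set is null. If $r=0$, it is empty. By Lemma \ref{lem:slices}, non-compactness forces $r=1$.

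Now assume that $T$ is compact and that no $C_{\varphi_j}$ is, and choose $a$, $z$, $\xi$ as in the proof of Theorem \ref{thm:main}. For $j\in J$ we have $\Psi_j(\xi)=a$, so $\Psi_j(w\xi)=a+\gamma_j(1-w^{n_j})$ with $\gamma_j>0$ and $n_j\geq1$. The first two derivatives at $w=1$ determine $n_j$ and $\gamma_j$. Thus the slices of $\Psi_j$ and $\Psi_1$ coincide, and $j=1$ by \eqref{eq:generic}. Theorem \ref{thm:zero} gives the contradiction $\lambda_1=0$.
\end{proof}

\subsection{A counterexample in positive characteristic}
In the next example, the symbols cancel in pairs at each boundary point, but the pairing depends on the point. On the disc, this mechanism underlies the sum theorems in \cite{km}.

\begin{example}\label{ex:four}
Consider the four distinct linear symbols
\[
\varphi_{1},\varphi_2=s+4\pm(8^{-s}+3\cdot18^{-s}),\qquad
\varphi_{3},\varphi_4=s+4\pm(27^{-s}+3\cdot12^{-s}).
\]
No $C_{\varphi_j}$ is compact, but $T=C_{\varphi_1}+C_{\varphi_2}-C_{\varphi_3}-C_{\varphi_4}$ is compact.
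\end{example}

\begin{proof}
The lifts $\Psi_j$ are $4\pm A$ and $4\pm B$, where $A=z_1^3+3z_1z_2^2$ and $B=z_2^3+3z_1^2z_2$. Each of them vanishes at $(1,1)$ or at $(-1,-1)$. By Theorem \ref{thm:positive} with $N=1$, no $C_{\varphi_j}$ is compact.

For $z$ in the torus, choose $\eta=\eta(z)\in\{-1,1\}$ minimizing $\rho=|z_1-\eta z_2|$, so that $|z_1+\eta z_2|^2\geq2$. We have $A-\eta B=(z_1-\eta z_2)^3$ and $16-|A|^2=16-|B|^2=3|z_1^2-z_2^2|^2\geq6\rho^2$. Hence
\begin{equation}\label{eq:geometry}
|A-\eta B|=\rho^3,\qquad\A\Psi_j\geq4-|A|\geq\tfrac34\rho^2\quad(1\leq j\leq4).
\end{equation}

Let $f(s)=\sum_{n\geq M}a_nn^{-s}$ be a Dirichlet polynomial involving only $p_1,\dots,p_d$, where $d\geq2$. Write $z^{\alpha(n)}$ for the lift of $n^{-s}$ and put $f_z(s)=\sum a_nz^{\alpha(n)}n^{-s}$ for $z\in\TT^d$. Then
\begin{equation}\label{eq:pairs}
\BB(Tf)(z)=\big[f_z(4+A)-f_z(4+\eta B)\big]+\big[f_z(4-A)-f_z(4-\eta B)\big].
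\end{equation}
The Poisson extension of $|f_z|^2$ from $i\RR$ to $\CC_0$ is
\[U_z(s)=\|f\|^2+2\,\A\sum_{n>k}a_n\overline{a_k}\,z^{\alpha(n)-\alpha(k)}(n/k)^{-s}.\]
For $n>k$, the vector $\alpha(n)-\alpha(k)$ has a positive entry, while $(n/k)^{-\Psi_j}$ is entire. Therefore
\begin{equation}\label{eq:mean}
\int_{\TT^d}U_z(\Psi_j(z))\,dm(z)=\|f\|^2.
\end{equation}

Since $M^sf_z(s)$ is bounded in $\CC_0$, we have
\begin{equation}\label{eq:far}
|f_z(s)|^2\leq M^{-2\A s}\,U_z(s)\qquad(s\in\CC_0).
\end{equation}
By Harnack's inequality, it follows that $|f_z|^2\leq3U_z(s)$ on the disc with centre $s$ and radius $\frac12\A s$. Cauchy's estimate then gives
\begin{equation}\label{eq:near}
|f_z(s')-f_z(s)|^2\lesssim\veps^2\,U_z(s)\qquad\text{if }|s'-s|\leq\veps\,\A s,\quad\veps\leq\tfrac14.
\end{equation}

Fix $0<\delta\leq1/8$. Where $\rho=0$, both brackets in \eqref{eq:pairs} vanish. Where $0<\rho\leq\delta$, \eqref{eq:geometry} allows us to apply \eqref{eq:near} to them with $\veps=4\delta/3$. Where $\rho>\delta$, we apply \eqref{eq:far} to each of the four terms. Integrating and using \eqref{eq:mean}, we obtain
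\[\|Tf\|^2\lesssim\big(\delta^2+M^{-3\delta^2/2}\big)\|f\|^2\]
with an absolute constant. Since $\delta$ is arbitrary, the norm of $T$ on the closed span of $\{n^{-s}:n\geq M\}$ tends to $0$ as $M\to\infty$. So $T$ is compact.
\end{proof}

\begin{remark}
The proof of \cite[Theorem 4.6]{bwy} writes the integers occurring in one symbol as products of rational powers of those occurring in another. From a relation $\sum_\alpha c_\alpha\alpha_l\alpha_m=0$, with all $c_\alpha$ of the same sign, it infers that every product $\alpha_l\alpha_m$ is zero. This fails when some exponents are negative. In Example \ref{ex:four}, $12=8^{1/2}18^{1/2}$ and $27=8^{-1/2}18^{3/2}$, and the relation reads $3\cdot\frac14-\frac34=0$. That step is not used in the proof of Theorem \ref{thm:main} given in \cite{bwy}.
\end{remark}

\end{document}
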